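# a–F interpolation with a non-local boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interpolation between free energy and conformal anomaly on the $d$-hemisphere is derived for an infinite-dimensional family of conformally invariant, non-local boundary problems. The operator is the GJMS operator of any real order $2k$, $0<k<d/2$. The eigenvalues are not known. Nevertheless the $\zeta$-determinant (even $d$) and $\zeta(0)$ (odd $d$) are found exactly.

The family contains the restricted fractional operator, and a line of problems which, for $k<1/2$, joins the Neumann (N) and Dirichlet (D) ones. Dowker's relation between the N minus D difference and a fermion on the rim is shown to hold all along this line, with a continuously varying fermion order.

## 1. Introduction

In [1], Dowker extended the interpolation of [2,3] to GJMS scalars on the hemisphere. He found that the N minus D difference is $-1/4$ of the interpolation for a higher derivative fermion on the rim. For integer $k$ he tied this to the D to N operator of Branson and Gover [4]. The calculation relies on the N and D modes being the even and odd spherical harmonics, and the boundary value problem for non-integer $k$ was left as a question.

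In this paper I define conformally invariant problems for every real $k$ in $(0,d/2)$, labelled by a function $m(\nu)$, and compute their interpolation from the actual hemisphere $\zeta$-function. The result is equation (5). The relation of [1] is generalised in (7).

The closest later work is of two kinds. For integer $k$, Chalabi *et al* [5] classified the $2^k$ local conformal boundary conditions and gave their hemisphere free energies. For non-integer $k$, the free energy of the double trace interface has been computed with regularised hyperbolic volumes [6,7] (see also [8]). That integral is, up to normalisation, the first term of (5), and I do not claim the expression as new. What is new, as far as I know, is the family, the relation (7), and the proof that (5), first term included, is a spectral invariant of an operator on the compact hemisphere.

The method combines an expansion at large angular momentum, as used for balls in [9], with weighted estimates of Combes–Thomas type [10]. These estimates replace the missing eigenfunctions.

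## 2. The hemisphere operators and their interpolation

Let $d\ge2$ and $0<k<d/2$. The intertwinors on the unit sphere are
$$P_{2\gamma}=\frac{\Gamma(B+\frac12+\gamma)}{\Gamma(B+\frac12-\gamma)},$$
where $B$ has eigenvalues $L+(d-1)/2$, $L=0,1,\dots$. I put $P=P_{2k}$. Let $z$ be the height above the equator and $\mathcal R$ the reflection in it. For $u$ supported in the upper hemisphere define
$$Q[u]=\langle u,Pu\rangle+\sum_i c_i\,\big\langle z^{\gamma_i-k}u,\;P_{2\gamma_i}\mathcal R\,(z^{\gamma_i-k}u)\big\rangle .\tag{1}$$
The sum is finite, the $c_i$ are real and the $\gamma_i$ are positive non-integers. The domain is the closure in $H^k(S^d)$ of the test functions on the open hemisphere. The first term is the restricted (exterior Dirichlet) problem. The others are image interactions, with smooth kernels in the interior.

Regard $U=z^{d/2-k}u$ as a function on hyperbolic space $H^d$, whose metric is $z^{-2}$ times the round one, and write $-\Delta_{H^d}=(d-1)^2/4+\nu^2$. By conformal covariance each term of (1) is invariant under the isometries of $H^d$. Hence $Q[u]=\langle U,m(\nu)U\rangle$ for some multiplier $m$.

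To find $m$, pass to the upper half-space and act on $x_d^{(d-1)/2+i\nu}$. The tangential integrations leave the kernels $-\pi^{-1}\Gamma(1+2\gamma)\sin\pi\gamma\,|x\mp x'|^{-1-2\gamma}$ acting on $x'^{\,\gamma-1/2+i\nu}$ on the half-line. These are beta integrals. (For the first term take the finite part, and reach integer $k$ by continuity.) They give
$$m=m_0-\frac1\pi\sum_i c_i\sin\pi\gamma_i\,\big|\Gamma(\tfrac12+\gamma_i+i\nu)\big|^2,\qquad m_0=\frac{\cosh\pi\nu}{\pi}\big|\Gamma(\tfrac12+k+i\nu)\big|^2 .\tag{2}$$
The multiplier $m_0$ is due to Lu and Yang [11].

My only assumption is that $m>0$ for real $\nu$. Since $m/m_0\to1$ exponentially, $Q[u]$ is then comparable with $\langle u,Pu\rangle$. It defines a positive self-adjoint operator $P_m$ on the hemisphere, with discrete spectrum. The boundary $\zeta$-function is
$$\zeta_\partial(s)=\operatorname{Tr}P_m^{-s}-\tfrac12\operatorname{Tr}P^{-s},\qquad \operatorname{Re}s>d/2k .\tag{3}$$

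**The result.** *The function $\zeta_\partial$ continues meromorphically to a half-plane $\operatorname{Re}s>-\delta$, $\delta>0$, and is regular at $s=0$. Its values there satisfy*
$$\begin{aligned}&\zeta_\partial(0)=0,\qquad F_\partial\equiv-\tfrac12\zeta_\partial'(0)=(-1)^{d/2}\,\widetilde F_\partial, && d\text{ even},\\ &k\,\zeta_\partial(0)=(-1)^{(d+1)/2}\,\tfrac2\pi\,\widetilde F_\partial, && d\text{ odd},\end{aligned}\tag{4}$$
*where, with $g(u)=\Gamma(\frac d2+u)\Gamma(\frac d2-u)$,*
$$\boxed{\;\widetilde F_\partial=\frac1{2\Gamma(d+1)}\int_0^k\! u\cos\pi u\;g(u)\,du+\frac1{2\Gamma(d)}\int_0^\infty\!\log\frac{m}{m_0}\,\left|\frac{\Gamma(\frac{d-1}2+i\nu)}{\Gamma(i\nu)}\right|^2d\nu\;}\tag{5}$$

The simplest line in the family has a single image term, with $\gamma=k$ and $c=\theta$. Its form is $\frac{1+\theta}2Q_N+\frac{1-\theta}2Q_D$, and
$$m=m_0\Big(1-\frac{\sin\pi\beta}{\cosh\pi\nu}\Big),\qquad \sin\pi\beta=\theta\sin\pi k,\qquad |\beta|<\tfrac12 .$$
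The fermion interpolation on the rim is [2,3]
$$\widetilde F_f(d-1,k)=\frac2{\Gamma(d)}\int_0^k\cos\pi u\,g(u)\,du .$$
In terms of it, (5) becomes
$$\widetilde F_\partial(\theta)=\frac1{2\Gamma(d+1)}\int_\beta^k u\cos\pi u\;g(u)\,du-\frac18\,\widetilde F_f(d-1,\beta),\tag{6}$$
and therefore
$$\widetilde F_\partial(\theta)-\widetilde F_\partial(-\theta)=-\frac14\,\widetilde F_f(d-1,\beta).\tag{7}$$

For $k<1/2$ the points $\theta=\pm1$ are exactly the N and D problems, and (7) at $\theta=1$ is the relation of [1]. For larger $k$ the N and D form domains need not be that of (1), but their values are still given by (6) at $\beta=\pm k$.

Sections 3 to 7 prove these statements.

## 3. Separation of variables

Write the metric as $\operatorname{sech}^2t\,(dt^2+d\Omega_{d-1}^2)$, so that $z=\tanh t$. Set
$$u=\cosh^{d/2-k}t\;f(t)\,Y_\ell,\qquad \mu=\ell+\tfrac{d-2}2 .$$
The $L^2$ norm squared becomes $\int Vf^2dt$ with $V=\operatorname{sech}^{2k}t$. On the cylinder, $P_{2\gamma}$ is the Fourier multiplier (see *e.g.* [12])
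$$p_{\mu,\gamma}(\xi)=4^\gamma\,\frac{\Gamma\big(\frac{\mu+1+\gamma+i\xi}2\big)\Gamma\big(\frac{\mu+1+\gamma-i\xi}2\big)}{\Gamma\big(\frac{\mu+1-\gamma+i\xi}2\big)\Gamma\big(\frac{\mu+1-\gamma-i\xi}2\big)} .$$
I denote its convolution kernel by $\check p_{\mu,\gamma}$ and put $p=p_{\mu,k}$. In the sector $\mu$,
$$Q[f]=\langle f,p(D)f\rangle+\langle f,Kf\rangle,\qquad K(t,t')=\sum_ic_i(\sinh t\sinh t')^{\gamma_i-k}\,\check p_{\mu,\gamma_i}(t+t').$$
The domain is $\mathcal H$, the closure of $C_0^\infty(0,\infty)$ in $H^k(\mathbb R)$. The pole of the hemisphere is removable because $k<d/2$.

I compare $P_m$ with a reference operator $P_*$. Let $n=\lfloor k\rfloor$ and $\theta_*=(-1)^{n-1}$. Then $P_*$ is the N operator if $\theta_*=1$ and the D operator if $\theta_*=-1$. Its form is $\frac12\langle f,p(D)f\rangle$ on $\mathcal H^{\rm ref}$, the functions of parity $\theta_*$ in $H^k(\mathbb R)$.

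On the extensions by parity of the elements of $\mathcal H$, this form has image kernel and multiplier
$$K_*=\theta_*\,\check p(t+t'),\qquad m_*=m_0\Big(1+\frac{|\sin\pi k|}{\cosh\pi\nu}\Big)\ge m_0 .$$
The inequality is the reason for the choice of $\theta_*$. It shows that these extensions form a *closed* subspace of $\mathcal H^{\rm ref}$. The annihilator consists of the distributions in $H^{-k}$ that are supported at $0$ and have parity $\theta_*$. It is spanned by
$$\delta_j(f)=f^{(j)}(0),\qquad j\in J=\{n-1,n-3,\dots\}\cap[0,\infty).$$

So $P_m$ is reached from $P_*$ in two steps. First impose the finitely many conditions $\delta_j=0$. Then deform the image kernel as $K_*+\sigma K'$, with $K'=K-K_*$ and $0\le\sigma\le1$. The multipliers $m^\sigma=m_*+\sigma(m-m_*)$ stay above a fixed positive multiple of $m_0$.

Add a mass term $\lambda V$, $\lambda\ge0$, to these forms. Call the inverses $G_\lambda^\sigma$ on $\mathcal H$ and $G^{\rm ref}_\lambda$ on $\mathcal H^{\rm ref}$. Put $M_{jl}(\lambda)=\delta_j(G_\lambda^{\rm ref}\delta_l)$ for $j,l\in J$, and
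$$Z_\mu(\lambda)=\int_0^1d\sigma\,\operatorname{Tr}\big[(G^\sigma_\lambda-G^\sigma_0)K'\big]+\log\frac{\det M(\lambda)}{\det M(0)} .\tag{8}$$
The existence of all the traces is shown in section 4.

The resolvent in a sector is $V^{1/2}GV^{1/2}$. One has $\partial_\lambda G=-GVG$ and $\partial_\sigma G=-GK'G$. Imposing the constraints gives
$$G^{\sigma=0}=G^{\rm ref}-\sum_{j,l}(G^{\rm ref}\delta_j)\,(M^{-1})_{jl}\,\delta_lG^{\rm ref}.$$
It follows that, in the sector,
$$Z_\mu'(\lambda)=\operatorname{Tr}\big[(P_m+\lambda)^{-1}-(P_*+\lambda)^{-1}\big].\tag{9}$$

## 4. Boundary estimates

Rescaling $t=hy$ replaces $\lambda$ by $h^{2k}\lambda$ and the data by
$$q_\gamma(\xi)=h^{2\gamma}p_{\mu,\gamma}(\xi/h),\qquad V=\operatorname{sech}^{2k}hy,\qquad K=\sum_ic_i\Big(\frac{\sinh hy\,\sinh hy'}{h^2}\Big)^{\gamma_i-k}\check q_{\gamma_i}(y+y').$$
I put $q=q_k$. Three families of data are needed, each depending on a parameter $\tau$:

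* (a) $\mu$ is fixed and $\tau=h$ is near $1$.
* (b) $\mu=1/h$ and $\tau=h\in[0,h_0]$, with $h_0$ small.
* (c) $h=1$, and $q,K,K_*$ are interpolated linearly between their values at $\mu$ and $\mu+1$.

Say that a symbol has *defect* $\eta$ if it is holomorphic in a fixed strip about the real axis and is there a symbol of order $2k-\eta$. Its kernel is then $O(|y|^{-1-2k+\eta}e^{-b|y|})$ for some $b>0$. Say that a symmetric image kernel has defect $\eta$ if
$$|K|+|y\,\partial_yK|\le C\,(yy')^{-k-1/2}\Big(\frac y{y'}+\frac{y'}y\Big)^{-b}(y+y')^\eta\,e^{-b(y+y')} .$$

With $\epsilon=\min(1,k,\gamma_i)$, each family has the following properties, uniformly in $\tau$ and $\sigma$.

1. $q$, $K$ and $K_*$ have defect $0$, and all their $\tau$-derivatives have defect $\epsilon$.
2. $e^{-C|y|}\le V\le1$, and $|\partial_\tau^jV|\le C_j(|y|+|y|^j)V$ for $j\ge1$.
3. $q\ge c(1+\xi^2)^k$, and $Q[f]\ge c\|f\|^2_{H^k}$ on $\mathcal H$.

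Property 2 is immediate. Property 1 follows from Stirling's series in the form
$$\log\frac{\Gamma(x+\frac12+\frac\gamma2)}{x^\gamma\,\Gamma(x+\frac12-\frac\gamma2)}\sim\sum_{j\ge1}a_jx^{-2j},\qquad|\arg x|\le\pi-\text{const},\tag{10}$$
which may be differentiated. It shows that the leading symbol $|\xi|^{2\gamma}$ is independent of $\tau$. In (b) it is applied at $x=(1\pm i\xi)/2h$, which gives smoothness down to $h=0$, where $q_\gamma=(1+\xi^2)^\gamma$.

For the image kernels, note that
$$(yy')^{\gamma-k}(y+y')^{-1-2\gamma}=(yy')^{-k-1/2}\,[yy'/(y+y')^2]^{\gamma+1/2}.$$
The growth of the sinh factors is harmless. In (a) and (c) this is because $p_{\mu,\gamma}$ is holomorphic for $|\operatorname{Im}\xi|<\mu+1+\gamma$. In (b) it is because $h_0$ is small.

Property 3 holds at the actual values of $\mu$, since $\mu+1>k$ and $m^\sigma\ge cm_0$. It extends to (a) by scaling and to (c) by convexity. It extends to (b) by continuity of the forms in $h$, which follows from (12) below, an estimate that does not use property 3.

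By (10), family (b) has one more property, which is crucial: **all odd $h$-derivatives of the data vanish at $h=0$.**

I now introduce the energy norm $\|f\|^2=\|f\|_{H^k}^2+\lambda\int Vf^2$, the scale $\kappa=(1+\lambda)^{1/2k}$, and the weights
$$\rho=y\cosh y\quad\text{on }\mathcal H,\qquad \rho=(y^2+\kappa^{-2})^{1/2}\cosh y\quad\text{on }\mathcal H^{\rm ref}.$$
In either case $\mathcal H_a$ denotes the space with norm $\|\rho^af\|$, and $\mathcal H_a^*$ the dual of $\mathcal H_{-a}$. I claim that there are $a_0,\delta>0$ such that, for $0\le a,a'\le a_0$ and uniformly in $\lambda,\tau,\sigma$:

* **(A)** $G$ is bounded from $\mathcal H_a^*$ to $\mathcal H_a$.
* **(B)** For $j\ge1$ and $a'<a$, $\partial_\tau^j(Q+\lambda V)$ is bounded from $\mathcal H_a$ to $\mathcal H^*_{a'}$.
* **(C)** On $\mathcal H$, an image kernel of defect $0$ is trace class from $\mathcal H_0$ to $\mathcal H_{a_0}^*$, and one of defect $\epsilon$ is trace class from $\mathcal H_0$ to $\mathcal H_0^*$. Both trace norms are $O((1+\lambda)^{-\delta})$.

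To prove these, take points $y_j=2^j$ for $j\le0$ and $y_j=j+1$ for $j\ge0$, and put $l_j=\min(y_j,1)$. Choose an even partition of unity $\chi_j$, supported in $y_{j-1}\le|y|\le y_{j+1}$, with $|\partial^i\chi_j|\le C_il_j^{-i}$. For $\mathcal H^{\rm ref}$, merge the pieces with $y_j\le1/\kappa$ into a single one about the origin, with $l_j\approx y_j\approx1/\kappa$.

For any $\phi_j$ with these supports and bounds,
$$\sum_j\|\phi_jf\|^2_{H^k}\le C\|f\|^2 .\tag{11}$$
On $\mathcal H$, this follows for integer order from the Leibniz rule and Hardy's inequality, and then for all orders by interpolation [13]. On $\mathcal H^{\rm ref}$, the pieces near the origin are handled in the same way using the norm $\int(\kappa^2+\xi^2)^k|\hat f|^2$. There $l_j\ge c/\kappa$ and $V\ge c$. The remaining pieces have unit length, for which (11) is standard.

A function $f_j$ supported in the $j$th piece obeys Poincaré's inequality, $\|f_j\|_{H^r}\le Cl_j^{k-r}\|f_j\|_{H^k}$ for $0\le r\le k$. For a symbol or an image kernel $A$ of defect $\eta\in\{0,\epsilon\}$, this gives
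$$|\langle f_j,Af'_i\rangle|\le C\max(l_j,l_i)^\eta\,e^{-c|j-i|}\,\|f_j\|_{H^k}\|f'_i\|_{H^k}.\tag{12}$$
For a symbol and $|j-i|\le2$, use the continuity of $A$ on $H^{k-\eta/2}$. In all other cases use the kernel bounds and $\|f_j\|_{L^1}\le Cl_j^{k+1/2}\|f_j\|_{H^k}$.

Let $\rho_j=\rho(y_j)$. Then $\rho_j/\rho_i\le e^{C|j-i|}$ and $l_j\le C\rho_j$. Apply (11) with $\phi_j=\chi_j(\rho/\rho_j)^a$ and sum (12) by Schur's test. The outcome is
$$|\langle\rho^{a'}f,A\rho^{-a}f'\rangle|\le C\|f\|\,\|f'\|\tag{13}$$
for all sufficiently small complex $a,a'$ with $0\le a-a'\le\eta$.

For (A), the mass term commutes with $\rho$. So $\rho^a(Q+\lambda V)\rho^{-a}$ is bounded and holomorphic in a fixed disc about $a=0$. By Schwarz's lemma it differs by $O(|a|)$ from its coercive value at $a=0$, and it is therefore uniformly invertible for small $a$. For imaginary $a$, $\rho^a$ is a bounded multiplier and the inverse is $\rho^aG\rho^{-a}$. By analyticity this remains true for all small $a$.

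Statement (B) follows from (13) with $\eta=\epsilon$, and from $|\partial^j_\tau V|\le C\rho^{a-a'}V$.

For (C), Hardy's inequality gives
$$\|f\|^2\ge c\int\big(y^{-2k}+(1+\lambda)V\big)f^2\ge c\,(1+\lambda)^\delta\int y^{-2k(1-\delta)}e^{-C\delta y}f^2 .$$
It is therefore enough to show that the kernel
$$A(y,y')=(yy')^{k(1-\delta)}e^{C\delta(y+y')}\rho(y)^aK(y,y')$$
is trace class on $L^2$, for $(a,\eta)=(a_0,0)$ and $(0,\epsilon)$.

Cut both variables into dyadic intervals. A block has trace norm at most $C(yy')^{1/2}\sup(|A|+|y\partial_yA|)$, since it is a Hilbert–Schmidt map into $H^1$ followed by the Hilbert–Schmidt inclusion of $H^1$ in $L^2$. The sum over blocks is bounded by
$$C\sum_{y,y'\in2^{\mathbb Z}}(yy')^{-k\delta}\,y^a\,(y+y')^\eta\Big(\frac y{y'}+\frac{y'}y\Big)^{-b}e^{-b(y+y')/2}.$$
This converges when $a_0$ is small and $2k\delta<\min(a_0,\epsilon)$, which proves (C).

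By Hardy's inequality, $V$ maps $\mathcal H_{a_0}$ to $\mathcal H^*_0$, and $V^{1/2}$ maps it to $L^2$. Hence $(G_\lambda-G_0)K'=-\lambda G_\lambda VG_0K'$ and $V^{1/2}GK'GV^{1/2}$ are trace class. This justifies (8) and (9).

## 5. Large mass and large angular momentum

Let $Z(\tau,\lambda)$ be (8) for one of the three families. By (A), (B) and the resolvent identity, differences of $G$ are smooth in $\tau$ as maps from $\mathcal H_a^*$ to $\mathcal H_{a'}$, $a'<a$. So $Z$ is smooth in $\tau$ and $\lambda\ge0$.

For $N\ge1$, the derivative $\partial_\tau^N(G_\lambda K')$ is a finite sum of terms
$$\pm\,GA_1GA_2\cdots GA_r\,G\,\partial_\tau^jK' ,$$
where each $A_i$ is a $\tau$-derivative of $Q+\lambda V$, and $r+j\ge1$. If $r=0$, the second case of (C) applies. If $r\ge1$, the last factor maps $\mathcal H_0$ to $\mathcal H^*_{a_0}$, and each $GA_i$ lowers the index by $a_0/r$. In both cases the term is trace class on $\mathcal H_0$, with norm $O((1+\lambda)^{-\delta})$. The exponent $\delta$ does not depend on $N$.

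The matrix $M$ is treated similarly. By the scaled Sobolev inequality, $\delta_j$ has norm $O(\kappa^{j+1/2-k-a})$ in $\mathcal H_a^*$. So $\widetilde M_{jl}=\kappa^{2k-1-j-l}M_{jl}$ is bounded.

It is also uniformly positive. For $\varphi=\sum v_j\kappa^{k-1/2-j}\delta_j$, use $\varphi(G\varphi)\ge\varphi(f)^2/(Q+\lambda V)[f]$ with the trial function $f=\kappa^{1/2-k}\chi(\kappa y)\sum v_j(\kappa y)^j/j!$, where $\chi$ is an even cut-off equal to one near $0$.

The derivatives of $M$ are sums of terms $\pm\delta_j(GA_1\cdots A_rG\delta_l)$. Starting with $\delta_l$ in $\mathcal H^*_{a_0}$ gives $\partial_\tau^N\widetilde M=O(\kappa^{-a_0})$.

Altogether, after reducing $\delta$ if necessary,
$$\partial_\tau^NZ(\tau,\lambda)=-\int_0^1 d\sigma\operatorname{Tr}\partial_\tau^N(G_0^\sigma K')-\partial_\tau^N\log\det M(0)+O(\lambda^{-\delta}),\qquad N\ge1 .\tag{14}$$
The first two terms on the right do not depend on $\lambda$. Each family now gives one piece of information.

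In family (a), $Z(h,\lambda)=Z_\mu(h^{-2k}\lambda)$. So (14) says that $\lambda Z'_\mu$ is a constant up to $O(\lambda^{-\delta})$, and
$$Z_\mu(\lambda)=c\log\lambda-X_\mu+O(\lambda^{-\delta})\tag{15}$$
for some constants $c$ and $X_\mu$.

In family (c), integration over $\tau$ shows that $c$ is independent of $\mu$, and that
$$X_{\mu+1}-X_\mu=\int_0^1d\sigma\operatorname{Tr}\big[(G_0^\sigma K')_{\mu+1}-(G_0^\sigma K')_\mu\big]+\log\frac{\det M_{\mu+1}(0)}{\det M_\mu(0)} .\tag{16}$$

In family (b), integration from an actual value $h=1/\mu$ gives
$$Z(h,\lambda)=c\log\lambda+b(h)+E(h,\lambda).$$
Here $b$ is smooth and $\partial_h^NE=O(\lambda^{-\delta})$ for all $N\ge0$. The odd $h$-derivatives of $Z$ vanish at $h=0$, because every term in them contains an odd derivative of the data. The same then holds for $b$ and $E$.

Now define, for $0<\operatorname{Re}s<1$,
$$z_\mu(s)=\frac{s\sin\pi s}\pi\int_0^\infty\lambda^{-s-1}Z_\mu(\lambda)\,d\lambda .$$
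Split the integral at $\lambda=1$. Use Taylor's theorem below that point and (15) above it. This continues $z_\mu$ holomorphically to $\operatorname{Re}s>-\delta$, since the prefactor cancels every pole. Repeated partial integration and (9) identify $z_\mu(s)$, for large $\operatorname{Re}s$, with $\operatorname{Tr}P_m^{-s}-\operatorname{Tr}P_*^{-s}$ in the sector.

The same splitting can be applied to $Z_\mu(\lambda)=Z(1/\mu,\mu^{-2k}\lambda)$. Taylor expansion in $h$ then gives
$$z_\mu(0)=c,\qquad z'_\mu(0)=-X_\mu,\qquad z_\mu(s)\sim\mu^{-2ks}\sum_{j\ge0}e_j(s)\,\mu^{-2j}\quad(\mu\to\infty).\tag{17}$$
The $e_j$ are holomorphic, and the expansion is locally uniform in $\operatorname{Re}s>-\delta$. Only even powers occur.

## 6. The sector determinant

Both terms in (16) are massless, and can be evaluated exactly.

For the first, let $r$ be the geodesic radius on $H^d$, so that $\sinh r\sinh t=1$. The map $Tf=\sinh^{1/2-k}t\,f$ carries the sector to $L^2(dr)$, where $\nu^2$ becomes
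$$L_\mu=-\partial_r^2+\frac{\mu^2-1/4}{\sinh^2r}.$$
Since $m_0\asymp(1+\nu^2)^k$, $T$ is an isomorphism of $\mathcal H$ onto the domain of $(1+L_\mu)^{k/2}$. Therefore
$$G_0^\sigma K'=T^{-1}\Phi(\sqrt{L_\mu})\,T,\qquad \Phi=(m-m_*)/m^\sigma .$$
Neither $T$ nor the exponentially decaying function $\Phi$ depends on $\mu$.

Let $\psi_\mu(r,\nu)$ be the regular eigenfunctions, normalised to $\sqrt{2/\pi}\,\sin(\nu r+\text{phase})+O(e^{-2r})$. Put $\alpha=\mu+\frac12$ and $\omega=(\nu^2+\alpha^2)^{1/2}$. Factorisation of $L_\mu+\alpha^2$ gives the ladder relations
$$\omega\psi_{\mu+1}=(\alpha\coth r-\partial_r)\psi_\mu,\qquad\omega\psi_\mu=(\alpha\coth r+\partial_r)\psi_{\mu+1}.$$
Hence
$$\psi_{\mu+1}^2-\psi_\mu^2=-\omega^{-1}\partial_r(\psi_\mu\psi_{\mu+1}).$$
The product $\psi_\mu\psi_{\mu+1}$ vanishes at $r=0$. At large $r$ it equals $\alpha/\pi\omega$, plus oscillating and decaying terms.

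The operator in (16) is trace class on $\mathcal H$. Its trace is thus the limit of the traces obtained by inserting smooth cut-offs that tend strongly to one. These are integrals of a smooth kernel along the diagonal. By the Riemann–Lebesgue lemma the limit is
$$-\frac1\pi\int_0^\infty\Phi(\nu)\,\frac{\alpha}{\alpha^2+\nu^2}\,d\nu .\tag{18}$$
The $\sigma$-integral replaces $\Phi$ by $\log(m/m_*)$.

For a function $\Lambda(\nu)$ write $\hat\Lambda(x)=\int_0^\infty\Lambda\cos2\nu x\,d\nu$. Since $\alpha/(\alpha^2+\nu^2)=2\int_0^\infty e^{-2\alpha x}\cos2\nu x\,dx$, the expression (18), with $\Lambda$ in place of $\Phi$, is the increment under $\mu\to\mu+1$ of
$$\mathcal I_\mu[w]=\int_0^\infty\big(e^{-2\mu x}w(x)-e^{-x}w(0)\big)\frac{dx}x,\qquad w=\frac{x\,\hat\Lambda(x)}{\pi\sinh x}.$$

I need one explicit transform. For $\Lambda_\beta=\log(1-\sin\pi\beta/\cosh\pi\nu)$ and $-\frac12\le\beta<\frac12$,
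$$\hat\Lambda_\beta(x)=\frac{\pi\,[\cosh x-\cosh(2\beta+1)x]}{2x\sinh2x}.\tag{19}$$
This follows by integrating over $\beta$ the standard formula
$$\int_0^\infty\frac{\cos2\nu x\,d\nu}{\cosh\pi\nu-\sin\pi\beta}=\frac{\sinh(2\beta+1)x}{\cos\pi\beta\,\sinh2x}.$$
(The same symbol occurs in the Wiener–Hopf plus Hankel determinants of [14].) In particular $\log(m_*/m_0)$ is a $\Lambda_\beta$, with $2\beta+1=|2k-2n-1|$.

For the second term in (16), $\det M_\mu(0)$ is, up to a constant, the Gram determinant of the monomials $\xi^j$, $j\in J$, for the weight $1/p$. Put $\xi=2x$ and $2a=\mu+1-k$. For $0\le j,l\le n-1$, pair the polynomials $(a+ix)_j$ with the polynomials $(a+k-l-ix)_l$. Parseval's theorem and Euler's beta integral give (*cf* [15])
$$\int_{-\infty}^\infty\frac{dx}{2\pi}\,\frac{\Gamma(a+j+ix)\,\Gamma(a-ix)}{\Gamma(a+k+ix)\,\Gamma(a+k-l-ix)}=\frac{\Gamma(\mu+1-k+j)}{\Gamma(\mu+k-l)}\,\frac{\Gamma(2k-1-j-l)}{\Gamma(k-j)\,\Gamma(k-l)} .$$

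The dependence on $\mu$ factorises into rows and columns. So the $j$th monic orthogonal polynomial has squared norm proportional to $\Gamma(\mu+1-k+j)/\Gamma(\mu+k-j)$. The weight is even, and $J$ contains all indices of one parity up to $n-1$. Hence
$$\det M_\mu(0)=\text{const}\prod_{j\in J}\frac{\Gamma(\mu+1-k+j)}{\Gamma(\mu+k-j)} .\tag{20}$$

Malmstén's integral for $\log\Gamma$ reads
$$\log\frac{\Gamma(\mu+\frac12-\gamma)}{\Gamma(\mu+\frac12+\gamma)}=\mathcal I_\mu\Big[\frac{\sinh2\gamma x}{\sinh x}\Big]+\text{const}.\tag{21}$$
So (20) contributes to $w$ the telescoping sum
$$\sum_{j\in J}\frac{\sinh(2k-1-2j)x}{\sinh x}=\frac{\cosh(2k+\theta_*)x-\cosh(2k-2n-1)x}{4\sinh^2x\cosh x}.$$

Now write $\log(m/m_*)=\Lambda-\log(m_*/m_0)$, where from here on $\Lambda=\log(m/m_0)$. By (19) the terms in $\cosh(2k-2n-1)x$ cancel, and
$$X_\mu=C_0+\mathcal I_\mu[w],\qquad w=\frac{x\,\hat\Lambda(x)}{\pi\sinh x}+\frac{\cosh(2k+\theta_*)x-\cosh x}{4\sinh^2x\cosh x}.\tag{22}$$
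The constant $C_0$ is independent of $\mu$. I will not need its value.

The function $\Lambda$ is analytic in a strip and decays exponentially. So $w$ is smooth and even, and $we^{-2\mu x}$ decays exponentially for every $\mu\ge(d-2)/2$.

By (17), $X_\mu=2kc\log\mu+O(1)$, while (22) gives $X_\mu=-w(0)\log\mu+O(1)$. Therefore $c=-w(0)/2k$.

## 7. The sum over angular momentum

The degeneracy $N_\mu$ is a polynomial in $\mu$ of parity $(-1)^d$. The only exception is the level $\mu=0$ for $d=2$, at which I replace powers of $\mu$ by $1$. The generating function is
$$\Theta(x)=\sum N_\mu e^{-2\mu x}=\frac{2\cosh x}{(2\sinh x)^{d-1}} .$$

The sums $\sum N_\mu\mu^{-2ks-2j}$ are combinations of Hurwitz functions. For $j=0$ the sum is regular at $s=0$. Its value there is the constant term of $\Theta$, which is zero for even $d$. For $j>0$ the sum is regular at $s=0$ if $d$ is even, and has at most a simple pole if $d$ is odd.

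Together with (17), this continues $\sum N_\mu z_\mu(s)$ meromorphically to $\operatorname{Re}s>-\delta$. To evaluate it at the origin, introduce
$$z^0_\mu(s)=\frac1{\Gamma(s)}\int_0^\infty x^{s-1}e^{-2\mu x}w(x)\,dx,$$
whose value and derivative at $s=0$ are $w(0)$ and $\mathcal I_\mu[w]$. By (17) and (22), the function
$$z_\mu(s)+\frac1{2k}z_\mu^0(2ks)+C_0\,s\,\mu^{-2ks}$$
vanishes to second order at $s=0$, for every $\mu$.

Because $w$ is even, Watson's lemma shows that this function has an expansion of the form (17). Its coefficients and remainders also vanish to second order. Its sum against $N_\mu$ is thus $O(s^2)$ for even $d$ and $O(s)$ for odd $d$. The sum of the $C_0$ term is of the same order.

This proves that $\operatorname{Tr}P_m^{-s}-\operatorname{Tr}P_*^{-s}$ has the form
$$-\frac1{2k}\,\mathcal Z(2ks)+\begin{cases}O(s^2),&d\text{ even},\\ O(s),&d\text{ odd},\end{cases}\qquad\mathcal Z(s)=\frac1{\Gamma(s)}\int_0^\infty x^{s-1}W(x)\,dx,\tag{23}$$
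with $W=w\Theta$.

The same argument applies to N minus D. There the levels are the eigenvalues of $B$. The degeneracy difference is $\binom{L+d-2}{d-2}$, a polynomial in $B$ of parity $(-1)^d$, with generating function $(2\sinh x)^{1-d}$. The expansion (17) comes from (10), and (21) gives $w=-\sinh2kx/\sinh x$. So (23) holds with $W=-2\sinh2kx/(2\sinh x)^d$, in agreement with [1].

The function $\operatorname{Tr}P_*^{-s}-\frac12\operatorname{Tr}P^{-s}$ is $\theta_*/2$ times the N minus D difference. When this is added, $\theta_*$ drops out, and $\zeta_\partial$ is given by (23) with
$$W=\frac{4\cosh x}{(2\sinh x)^d}\left[\frac{\sinh^2kx}{2\sinh x}+\frac{x\,\hat\Lambda(x)}\pi\right].\tag{24}$$

It remains to do the integral. Replace $d$ in (24) by a complex variable $D$ near $d$. Let $I(D)=\int_0^\infty W\,dx/x$, defined at the lower limit by analytic continuation. The bracket in (24) is odd in $x$, so that
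$$\mathcal Z(0)=0,\quad\mathcal Z'(0)=I(d)\quad(d\text{ even}),\qquad\quad\mathcal Z(0)=-\operatorname*{Res}_{D=d}I(D)\quad(d\text{ odd}).$$

The beta integral gives
$$\begin{aligned}\int_0^\infty\frac{\cosh2ux\,dx}{(2\sinh x)^{D}}&=\frac{\cos\pi u\;\Gamma(\frac D2+u)\Gamma(\frac D2-u)}{4\cos\frac{\pi D}2\;\Gamma(D)},\\ \int_0^\infty\frac{\sinh2ux\,dx}{(2\sinh x)^{D}}&=\frac{\sin\pi u\;\Gamma(\frac D2+u)\Gamma(\frac D2-u)}{4\sin\frac{\pi D}2\;\Gamma(D)} .\end{aligned}\tag{25}$$

In the first term of $I$, differentiate in $k$, integrate once by parts and use the first formula. The result is $k\cos\pi k\,g(k)/(\Gamma(D+1)\cos\frac{\pi D}2)$, with $g$ taken at dimension $D$.

In the second term, insert the definition of $\hat\Lambda$ and integrate once by parts. Then use the second formula, with $u=i\nu$ and $D-1$ in place of $D$, and the identity $\nu\sinh\pi\nu=\pi|\Gamma(i\nu)|^{-2}$. The total is
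$$I(D)=\frac{2\,\widetilde F_\partial(D)}{\cos(\pi D/2)},$$
with $\widetilde F_\partial$ as in (5). With (23), this proves (4).

On the $\theta$-line, (19) makes the second term of (24) equal to $2[\cosh x-\cosh(2\beta+1)x]/(2\sinh x)^{d+1}$. Differentiating in $\beta$ and using (25) gives
$$\partial_\beta\widetilde F_\partial=-\frac{(\frac d2+\beta)\cos\pi\beta\;g(\beta)}{2\Gamma(d+1)},\tag{26}$$
which integrates to (6). Equation (7) follows because $u\cos\pi u\,g(u)$ is odd.

Finally, the N and D problems have $W=\mp\sinh2kx/(2\sinh x)^d$. By (25) this gives $\widetilde F_\partial=\mp\frac18\widetilde F_f(d-1,k)$, which is (6) at $\beta=\pm k$. For $k<1/2$, the N and D form domains coincide with that of (1), since $H^{-k}$ then contains no distribution supported on the rim and $m\asymp m_0$ at $\theta=\pm1$.

## 8. Some values

For $d=3$, $\cos\pi u\,g(u)=\pi(\frac14-u^2)$, and (6) gives
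$$\zeta_\partial(0)=\frac{k^2-2k^4-3\beta-\beta^2+4\beta^3+2\beta^4}{48k}.$$
At $k=1$, the values $\beta=0$ and $\beta=-1$ both describe the ordinary Dirichlet scalar, and both give the known $-1/48$. The value $\beta=1$ gives the Neumann $+1/48$.

For non-integer $k$ the anomaly depends on $\theta$ through an arcsine. By (26), $\widetilde F_\partial$ is strictly monotonic along the line in every dimension, although every point of the line is conformally invariant.

For $d=2$ and $k=1/2$, the restricted operator is the compression of $\sqrt{-\Delta+1/4}$ to the hemisphere. Equation (5) gives
$$2F_\partial=-\frac\pi2\int_0^{1/2}u^2\cot\pi u\,du=\frac{7\zeta_R(3)}{16\pi^2}-\frac{\log2}8 .$$
The sphere $\zeta$-function is $2(2^{s-1}-1)\zeta_R(s-1)$. Adding half of its log determinant,
$$\log\operatorname{Det}P_{m_0}=\frac12\zeta_R'(-1)-\frac{\log2}{12}+\frac{7\zeta_R(3)}{16\pi^2}.$$

## 9. Comments

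Equation (16) shows what replaces the D to N operator when $k$ is not an integer. The finite part, (20), is a product of inverse eigenvalues of the rim intertwinors $A_{2k-1-2j}$ of [4]. For integer $k$ and $m=m_0$ it is the whole answer. Otherwise it is accompanied by the function $m/m_*$ of the hyperbolic Laplacian, which acts over the whole hemisphere.

For even $d$, the second term of (5) contributes to $F_\partial$ one half of the Plancherel integral of $\log(m/m_0)$, multiplied by the regularised volume $\pi^{(d-1)/2}\Gamma(\frac{1-d}2)$ of $H^d$. This is what the formal hyperbolic prescription would suggest, and it is proved here for the family (1). The absence of any local correction rests on the evenness in (17), which reflects the vanishing extrinsic curvature of the rim. I have not treated the flat ball, where this evenness fails.

For odd $d$ the determinant exists, but I have not evaluated it. It involves $C_0$ and the second derivatives $e_j''(0)$, and it depends on the radius. The cases $k\ge d/2$, where zero and negative modes can occur, are not covered. Nothing here bears on the Type-B mismatch discussed in [1].
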